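\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Question}{Question}

\newcommand\lie[1]{{\mathfrak #1}}
\newcommand\g{\lie{g}}
\newcommand\h{\lie{h}}
\newcommand\z{\lie{z}}
\newcommand\bb{\lie{b}}
\newcommand\gln{\lie{gl}_n}
\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\BB{{\mathcal B}}
\newcommand\NN{{\mathcal N}}
\newcommand\FF{{\mathcal F}}
\newcommand\Nt{\widetilde{\mathcal N}}
\newcommand\gt{\widetilde{\g}}
\newcommand\Tr{{\rm Tr\,}}
\newcommand\sgn{{\rm sgn}}
\newcommand\pr{{\rm pr}}
\newcommand\Ad{{\rm Ad}}
\newcommand\dfn{\bf}

\begin{document}
\pagestyle{plain}

\title{The other component of the diagonal commutator scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

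\begin{abstract}
Knutson's {\em diagonal commutator scheme} consists of the pairs $(X,Y)$ in a
reductive Lie algebra whose bracket lies in a fixed Cartan subalgebra. He showed
that for $\gln$ it is a reduced complete intersection. We prove his conjecture
that this holds in all types, and that for a simple Lie algebra there is exactly
one component besides the commuting variety. This component is normal and
Cohen-Macaulay.

For $\gln$ we determine its ideal. The equations proposed by Tao fail even
set-theoretically once $n\geq 4$. We prove Hreinsd\'ottir's amendment of them,
and show that the number of additional equations needed is the $n$th Catalan
number.
\end{abstract}

\maketitle

\tableofcontents

\section{Statements of results}\label{sec:intro}

Let $\g$ be a complex reductive Lie algebra, with Cartan subalgebra $\h$.
Knutson \cite{K} defined the {\dfn diagonal commutator scheme}
$$ D = \big\{ (X,Y) \in \g\oplus \g : [X,Y] \in \h \big\}, $$
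which is cut out by $\dim \g/\h$ quadrics. It contains the {\dfn commuting
variety} $C$, the reduced scheme of pairs with $[X,Y]=0$. By \cite{R}, $C$ is
irreducible of dimension $\dim\g+\dim\h$.

The main theorem of \cite{K} says that for $\g=\gln$ the scheme $D$ is a reduced
complete intersection, with $C$ as a component. Knutson conjectured the same for
all $\g$, and also that there is just one more component. For $\gln$, Young
\cite{Y} proved that there are two components, and Kadyrsizova \cite{Ka} that
their intersection is irreducible, both in any characteristic. Our first theorem
settles the conjecture in all types. The number ``two'' has to be adjusted when
$\g$ has several simple factors, as $D$ is then a product.

\begin{Theorem}\label{thm:ci}
Let $\g$ be reductive, with $k$ simple factors. Then $D$ is a reduced complete
intersection with exactly $2^k$ components. When $k=1$ they are $C$ and
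$D' := \overline{D\setminus C}$.
\end{Theorem}

Sempliner and Yang have recently proved that the commuting scheme of any complex
reductive Lie algebra is normal and Cohen-Macaulay (\cite{SY}, theorem 1.2).
Theorem \ref{thm:ci} does not use this. The next one does, and its
Cohen-Macaulay assertion follows from \cite{SY} by the linkage argument
of \cite{K}.

\begin{Theorem}\label{thm:normal}
Let $\g$ be simple. Then $D'$ is normal and Cohen-Macaulay. The scheme
$C\cap D'$ is reduced, irreducible and Gorenstein, of codimension one in each
component.
\end{Theorem}

We turn to the equations of $D'$ for $\gln$. Let $M_{a,b}$ be the sum of all
words with $a$ letters $X$ and $b$ letters $Y$, so that
$$ (sX+tY)^m = \sum_{a+b=m} s^a t^b\, M_{a,b}. $$
Define the {\dfn matrix of diagonals} to be the $n\times \binom{n+1}{2}$ matrix
whose columns are the diagonals of the $M_{a,b}$ with $a+b<n$.

\begin{Theorem}\label{thm:eqns}
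Let $\g=\gln$, $n\geq 2$. The prime ideal $I(D')$ is generated by the
off-diagonal entries of $XY-YX$ and the maximal minors of the matrix of diagonals.

The minimal generators of $I(D')/I(D)$, counted by their degrees in $X$ and $Y$,
are enumerated by the $q,t$-Catalan number. In particular, for $n\geq 3$ the ideal
$I(D')$ needs exactly
$$ n^2-n+\frac{1}{n+1}\binom{2n}{n} $$
generators.
\end{Theorem}

A conjecture of Tao, recorded in \cite{K}, uses only the columns coming from
powers of $X$ and powers of $Y$. Hreinsd\'ottir \cite{Hr} noticed that for $n=4$
this misses an equation of bidegree $(2,2)$, and conjectured that one obtains the
whole ideal by allowing mixed words. Theorem \ref{thm:eqns} confirms this, and
accounts for the $5$ generators she computed for $n=3$ and the $14$ she predicted
for $n=4$. We will also see that for $n\geq 4$ the unmixed equations do not even
have the right zero set.

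\begin{Corollary}
The commuting variety of $\gln$ has Cohen-Macaulay type
$\frac{1}{n+1}\binom{2n}{n}$.
\end{Corollary}

\begin{proof}
Since $D$ is a reduced complete intersection, the canonical module of $C$ is the
annihilator of $I(C)$ in $\CC[D]$, which is $I(D')/I(D)$.
\end{proof}

Part of this description holds in every type. Let $G$ be the adjoint group, $T$
the torus with Lie algebra $\h$, and $W$ the Weyl group. The map
$$ G/T\times\h\times\h \to C, \qquad (gT,x,y)\mapsto (g\cdot x,\, g\cdot y) $$
is generically a Galois cover with group $W$. Let $R$ be the integral closure of
$\CC[C]$ in the function field of the source. This is the coordinate ring of the
normalized {\dfn isospectral commuting variety} studied by Ginzburg \cite{G}.
Write $R^\sgn$ for its $W$-anti-invariants, and define an anti-invariant function
on $G/T$ by
$$ \delta(g) = \det\big(\pr_\h\circ\Ad_g : \h\to\h\big), $$
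where $\pr_\h$ is the projection along the root spaces.

\begin{Theorem}\label{thm:sign}
Let $\g$ be simple. Restriction to $C$ identifies $I(D')/I(D)$ with
$\delta\cdot R^\sgn$.

If $\g=\lie{so}_{2r+1}$ with $r\geq 3$, then $I(D')/I(D)$ is not generated by
functions of the form $\det(\pr_\h F_1,\ldots,\pr_\h F_r)$, with
$F_i:\g\oplus\g\to\g$ equivariant polynomial maps.
\end{Theorem}

So theorem \ref{thm:eqns} has no literal extension to all types.

The proof in \cite{K} degenerates $D$ using the matrix products $XY$ and $YX$
separately, and these are not available in general. In section \ref{sec:two} we
study the fibers of the commutator map instead, and prove theorems \ref{thm:ci}
and \ref{thm:normal}. In section \ref{sec:eqns} we prove theorem \ref{thm:sign},
and reduce theorem \ref{thm:eqns} to a statement about generators of $R$. That
statement is proved in section \ref{sec:hodge}, by Hodge theory. Section
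\ref{sec:questions} says what is left open.

\section{The two components}\label{sec:two}

In this section $\g$ is simple, of dimension $d$ and rank $r$. Orthogonality
refers to the Killing form $\langle\,,\rangle$. Let $\mu(X,Y)=[X,Y]$, and write
$\g^X$ and $\g^{X,Y}$ for centralizers. The image of the differential of $\mu$ at
$(X,Y)$ is $[X,\g]+[Y,\g]=(\g^{X,Y})^\perp$. So $\mu$ is smooth exactly where
$\g^{X,Y}=0$, and the $d-r$ equations of $D$ have independent differentials
exactly where
\begin{equation}\label{eq:smooth}
\g^{X,Y}\cap\h^\perp=0.
\end{equation}

We will use Jordan decomposition in the following form. Every element of $\g$ is
conjugate to some $s+e$, where $\lie{l}\supseteq\h$ is a Levi subalgebra with
center $\z$, the element $s$ lies in $\z^\circ=\{s\in\z:\g^s=\lie{l}\}$, and
$e\in\lie{l}$ is nilpotent. Finitely many {\dfn types} $(\lie{l},e)$ suffice. The
centralizer of $s+e$ is $\lie{l}^e$, independently of $s$.

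\subsection{Fibers of the commutator map.}

\begin{Lemma}\label{lem:torus}
Let $O$ be a nonzero adjoint orbit, and $\z$ the Lie algebra of a subtorus of $T$.
Every component of $O\cap\z^\perp$ has dimension $\dim O-\dim\z$, and at its
general point $K$ we have $\z\cap\g^K=0$. Moreover the scheme $O\cap\z^\perp$ is
generically smooth, and $\dim O\geq 2r$.
\end{Lemma}

\begin{proof}
The orbit $O$ is symplectic, and $O\cap\z^\perp$ is the zero fiber of the moment
map $O\to\z^*$. The stabilizer $\z\cap\g^K$ takes finitely many values $\lie{s}$,
each the Lie algebra of a subtorus $T'$.

Since $O$ spans $\g$, the torus $T'$ acts faithfully on $O$, and hence on the
tangent space at any fixed point. The nonzero weights there span $\lie{s}^*$ and
come in opposite pairs. So the fixed locus $O^{T'}$, which is smooth and
symplectic, has codimension at least $2\dim\lie{s}$. On the open part of $O^{T'}$
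where the stabilizer is exactly $\lie{s}$, the moment map has constant rank
$\dim\z-\dim\lie{s}$. That part therefore meets $\z^\perp$ in dimension at most
$$ \dim O-\dim\z-\dim\lie{s}. $$
Every component of $O\cap\z^\perp$ has dimension at least $\dim O-\dim\z$. So it
has exactly this dimension, and generically $\lie{s}=0$, in which case the moment
map is smooth.

Taking $\z=\h$, the bound on fixed loci also shows that a general $T$-orbit in $O$
has dimension $r$. Such an orbit is isotropic, so $\dim O\geq 2r$.
\end{proof}

The analogue of the following flatness statement for the group $SL_n$ is due to
Larsen and Lu \cite{LL}. The last assertion, and its proof by way of the fiber
square, appear in \cite{LSZ}, where the irreducibility of the square is quoted
from Glazer and Hendel. We give a direct count.

\begin{Proposition}\label{prop:fibers}
The map $\mu$ is flat over $\g\setminus 0$, with reduced fibers. On each component
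of such a fiber, $X$ is generically regular semisimple and $\mu$ is generically
smooth. The fiber over a general point of $\h$ is nonempty and irreducible.
\end{Proposition}

\begin{proof}
Let $O$ be a nonzero orbit and $\Sigma$ a component of $\mu^{-1}(O)$. It is
$G$-stable, of dimension at least $d+\dim O$. Let $(\lie{l},e)$ be the type of $X$
at its general point, and put
$$ V=\big\{(s,Y)\in\z^\circ\times\g : [s+e,Y]\in O\big\},\qquad
   P=O\cap(\lie{l}^e)^\perp. $$
The map $(s,Y)\mapsto(s,[s+e,Y])$ makes $V$ an affine bundle of rank
$\dim\lie{l}^e$ over $\z^\circ\times P$. There is a component $V_0$ of $V$, lying
over a component $P_0$ of $P$, such that $(g,s,Y)\mapsto g\cdot(s+e,Y)$ maps
$G\times V_0$ dominantly to $\Sigma$. The connected group with Lie algebra
$\lie{l}^e$ acts freely on the fibers of this map. Since $P\subseteq O\cap\z^\perp$,
lemma \ref{lem:torus} gives
$$ d+\dim O\ \leq\ \dim\Sigma\ \leq\ d+\dim\z+\dim P_0\ \leq\ d+\dim O. $$
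So equality holds, and $P_0$ is a component of $O\cap\z^\perp$.

The connected group with Lie algebra $\lie{l}$ preserves $O\cap\z^\perp$, hence
preserves $P_0$. The elements of $\lie{l}$ orthogonal to $P_0$ thus form an ideal
containing $\lie{l}^e$. This ideal contains the center and meets every simple
factor nontrivially, so it is all of $\lie{l}$. In particular
$P_0\subseteq O\cap\h^\perp$. Comparing dimensions with lemma \ref{lem:torus}, we
find $\z=\h$, so $X$ is generically regular semisimple. By the same lemma, at a
general point of $V_0$ we have
$$ \g^{X,Y}\subseteq\h\cap\g^{[X,Y]}=0. $$
By homogeneity, each component of a fiber over $O$ has dimension $d$, and $\mu$ is
smooth at its general point. So these fibers are reduced complete intersections,
and $\mu$ is flat over $\g\setminus 0$. In particular $\mu$ is dominant.

Now consider the fiber square
$$ \big\{(X,Y,X',Y') : [X,Y]=[X',Y']\big\}, $$
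whose components have dimension at least $3d$. Its fiber over $(X,X')$ is a vector
space of dimension $d+\dim\g^{X,X'}$. The part where $\g^{X,X'}=0$ is irreducible
of dimension $3d$. The rest has dimension
$$ d+\dim\big\{(\xi,X,X') : \xi\neq0,\ X,X'\in\g^\xi\big\}. $$
The $\xi$ of one type, with orbits of dimension $m\geq 2r$, contribute at most
$d+(m+r)+2(d-m)<3d$. So the square is irreducible.

It follows that $\CC(\g)$ is algebraically closed in $\CC(\g\oplus\g)$, since the
tensor square of a nontrivial finite extension has disconnected spectrum. So the
fibers of $\mu$ are irreducible over a dense open set. This set may be taken
$G$-stable, and then it meets $\h$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ci}.]
First let $\g$ be simple. By proposition \ref{prop:fibers}, $D\setminus C$ is flat
over $\h\setminus0$ with reduced fibers of dimension $d$. So it is reduced of pure
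dimension $d+r$, and each component dominates $\h$. The general fiber is
irreducible, so there is exactly one such component.

As $C$ too is irreducible of dimension $d+r$, the scheme $D$ is a complete
intersection with components $C$ and $D'$. Condition (\ref{eq:smooth}) holds at
$(X,0)\in C$ for $X\in\h$ regular. So $D$ is generically reduced and
Cohen-Macaulay, hence reduced.

For reductive $\g$, the scheme $D$ is the product of the schemes for the simple
factors and two copies of the center.
\end{proof}

\subsection{Where the components meet.}

Let $C^{rs}\subseteq C^\circ\subseteq C$ be the open sets where $X$ is regular
semisimple, and where at least one of $X,Y$ is regular. Then $C^{rs}$ is the
quotient of $G/T\times\h^{reg}\times\h$ by a free action of $W$. Choose
$\nu\in\Lambda^r\h$ with $\langle\nu,\nu\rangle=1$, so that
$\delta(g)=\langle\nu,g\nu\rangle$.

\begin{Lemma}\label{lem:regular}
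\begin{enumerate}
\item The complement of $C^\circ$ in $C$ has codimension at least $2$.
\item The scheme $\mu^{-1}(0)$ is smooth along $C^\circ$. A point of $C^\circ$
  lies on $D'$ if and only if $\g^{X,Y}\cap\h^\perp\neq0$.
\item No $G$-orbit in $C^\circ$ is contained in $D'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The commuting pairs with $X$ of type $(\lie{l},e)$ form an irreducible set of
dimension at most $d+\dim\z$. If $\dim\z\geq r-1$ then $X$ is regular, unless
$\lie{l}=\z\oplus\lie{sl}_2$ and $e=0$. In that case the set has dimension at most
$d+r-1$, and a general $Y\in\lie{l}$ is regular. This proves (1).

The centralizer of a regular element is abelian, so $\dim\g^{X,Y}=r$ on $C^\circ$.
Thus $d\mu$ has rank $d-r$ there, and $\mu^{-1}(0)$ is smooth. By theorem
\ref{thm:ci}, a point of $C^\circ$ lies on $D'$ exactly when $D$ is singular at
it. So (2) follows from (\ref{eq:smooth}).

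Let $V\subseteq\Lambda^r\g$ be the span of $G\nu$. Choose a compact form of $G$
compatible with $T$, with Lie algebra $\g_c$. Then $V$ is the complexification of
a subspace of $\Lambda^r\g_c$, on which the form is definite. So the form is
nondegenerate on $V$. The line $\Lambda^r\g^{X,Y}$ lies in $V$ for
$(X,Y)\in C^{rs}$, and by continuity for $(X,Y)\in C^\circ$. Hence some translate
of it pairs nontrivially with $\nu$. Now (3) follows from (2).
\end{proof}

\begin{Lemma}\label{lem:delta}
The divisor $\delta=0$ in $G/T$ is reduced, and its image in $G/N(T)$ is
irreducible.
\end{Lemma}

\begin{proof}
Consider the scheme, defined by $r$ equations,
$$ J=\big\{(g,K)\in G\times(\h\setminus0) : g^{-1}\cdot K\in\h^\perp\big\}. $$
Its fiber $J_K$ over $K$ is the preimage of $(G\cdot K)\cap\h^\perp$ under a smooth
map $G\to G\cdot K$. By lemma \ref{lem:torus}, $J$ is a reduced complete
intersection of dimension $d$, and every component dominates $\h$.

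The equations of $J$ say that $K$ is in the kernel of an $r\times r$ matrix with
determinant $\delta(g)$. So the locus in $G$ where this matrix has corank at least
$2$ has dimension at most $d-2$. Away from that locus, $J$ is a
$\CC^\times$-bundle over the scheme $\delta=0$. This hypersurface is therefore
generically reduced, hence reduced.

Regard $G/N(T)$ as the variety of Cartan subalgebras. Then $J_K/N(T)$ consists of
those orthogonal to $K$. It is the image, under $(X,Y)\mapsto\g^X$, of the open
subset of $\mu^{-1}(K)$ where $X$ is regular semisimple. By proposition
\ref{prop:fibers} it is irreducible for general $K$. So $J/N(T)$ is irreducible,
and so is its image in $G/N(T)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:normal}.]
The varieties $C$ and $D'$ are geometrically linked by $D$, and $C$ is
Cohen-Macaulay by \cite{SY}. By \cite[\S1]{PS}, $D'$ is then Cohen-Macaulay, and
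$C\cap D'$ is Gorenstein of pure dimension $d+r-1$.

A component of $C\cap D'$ missing $C^{rs}$ would be a component of
$C\setminus C^{rs}$, hence $G$-stable. Parts (1) and (3) of lemma
\ref{lem:regular} rule this out. By part (2), $C^{rs}\cap D'$ is the image of
$\{\delta=0\}\times\h^{reg}\times\h$. So $C\cap D'$ is irreducible, by lemma
\ref{lem:delta}.

We now work near a general point of $C\cap D'$. Choose functions
$u=(u_1,\ldots,u_{d-r})$ generating the ideal of the smooth variety $C$, and write
the equations of $D$ as $Mu$ for a square matrix $M$. Along $C$, the matrix $M$
represents the map from the normal bundle to $\g/\h$ induced by $d\mu$. At
$g\cdot(x,y)$, the map $d\mu$ identifies the normal space with $(g\h)^\perp$. The
two maps
$$ (g\h)^\perp\to\g/\h \qquad\hbox{and}\qquad \h\to\g/(g\h)^\perp $$
have the same determinant up to a unit. So $\det M|_C$ is locally a unit times
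$\delta$, and it has a simple zero.

After changing both lists of generators we may therefore assume that
$M={\rm diag}(m,1,\ldots,1)$, where $m,u_1,\ldots,u_{d-r}$ have independent
differentials. Then $D'$ is given by $m=u_2=\cdots=u_{d-r}=0$. So both $D'$ and
the scheme $C\cap D'$ are smooth at this point. In particular $C\cap D'$, being
Cohen-Macaulay, is reduced.

For normality, it remains to bound the singular locus of $D\setminus C$. If
$K=[X,Y]\in\h$ is regular, then $\g^{X,Y}\subseteq\g^K=\h$, and (\ref{eq:smooth})
holds. If $K\neq0$ is not regular, then (\ref{eq:smooth}) holds on a dense open
subset of $\mu^{-1}(K)$, by proposition \ref{prop:fibers}. So the singular locus
has dimension at most $(r-1)+(d-1)$, and Serre's criterion applies.
\end{proof}

\section{Equations, using anti-invariants}\label{sec:eqns}

Since $I(D)=I(C)\cap I(D')$, restriction identifies $I(D')/I(D)$ with an ideal
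$\lie{a}\subseteq\CC[C]$. By theorem \ref{thm:normal}, this is the prime ideal of
the divisor $C\cap D'$.

We have $R^G=\CC[\h\times\h]$. Indeed, the roots evaluated at $x$ and $y$ are
eigenvalues of ${\rm ad}\,X$ and ${\rm ad}\,Y$, so they lie in $R$. Conversely,
$R^G$ lies in $\CC(\h\times\h)$ and is integral over
$\CC[C]^G\subseteq\CC[\h\times\h]$. Write
$$ A=\CC[\h\times\h]^\sgn \subseteq R^\sgn $$
for the space of {\dfn alternants}.

An equivariant map $F:\g\oplus\g\to\g$ takes $\h\oplus\h$ into $\g^T=\h$. So for
equivariant $F_1,\ldots,F_r$ we have, at the point $g\cdot(x,y)$ of $C$,
\begin{equation}\label{eq:det}
\det(\pr_\h F_1,\ldots,\pr_\h F_r)
 =\delta(g)\,\det\big(F_1(x,y),\ldots,F_r(x,y)\big),
\end{equation}
and the last factor is an alternant.

\subsection{The ideal in general type.}

\begin{proof}[Proof of theorem \ref{thm:sign}.]
The variety $C$ is normal by \cite{SY}, and $R$ is a finite normal extension of
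$\CC[C]$. So $\delta R^\sgn$, like $\lie{a}$, is a reflexive fractional ideal. By
lemma \ref{lem:regular}(1) and the symmetry between $X$ and $Y$, it is enough to
compare the two on the open set $U\subseteq C$ where $X$ is regular.

Let $P_1,\ldots,P_r$ be basic invariants of $\g$. By Kostant \cite{Ko}, their
gradients at a regular $X$ form a basis of $\g^X$. In particular
$\g^{reg}\to\h/W$ is smooth. As $U$ is a vector bundle over $\g^{reg}$, the scheme
$U\times_{\h/W}\h$ is smooth. It is finite and flat over $U$, and over $C^{rs}$ it
is $G/T\times\h^{reg}\times\h$. So it is the part of ${\rm Spec}\,R$ over $U$.
Hence on $U$ the module $R^\sgn$ is generated by
$\Delta(x)=\prod_{\alpha>0}\alpha(x)$.

The Jacobian of the $P_i$ on $\h$ is a nonzero multiple of $\Delta$. So by
(\ref{eq:det}), $\delta\Delta(x)$ is a nonzero multiple of the regular function
$$ \big\langle\nu,\ \nabla P_1(X)\wedge\cdots\wedge\nabla P_r(X)\big\rangle. $$
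By lemma \ref{lem:regular}(2) its zero set in $U$ is $U\cap D'$, and by lemma
\ref{lem:delta} the zero is simple. So it generates $\lie{a}$ on $U$. This proves
that $\lie{a}=\delta R^\sgn$.

Now let $G=SO(V)$ with $\dim V=2r+1$ and $r\geq3$. By (\ref{eq:det}) it is enough
to show that $R^\sgn\neq\CC[C]\cdot A$. Write a point of $\h\times\h$ as $r$ points
$p_i=(x_i,y_i)$ of the plane, so that the joint eigenvalues of $X,Y$ on $V$ are $0$
and the $\pm p_i$. Let $v_0\in V^T$ be a unit vector, and let $v=gv_0$. Changing the
sign of one coordinate negates $v$, while permutations fix it.

List the nonconstant monomials of even degree in two variables, in order of
degree, as $q_1,q_2,\ldots$ Put
$$ f=\det\big(q_j(p_i)\big)_{i,j\leq r}. $$
Let $\psi(p)$ be the determinant of the values of $1,q_1,\ldots,q_r$ at
$p,p_1,\ldots,p_r$. Then $\psi(\pm p_i)=0$ and $\psi(0)=f$. So in an orthonormal
basis of $V$,
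$$ (fv)(fv)^T=f\,\psi(X,Y). $$
The right side has entries in $R$. By normality the coordinates of $fv$ lie in
$R$, and they are anti-invariant.

Suppose they lay in $\CC[C]\cdot A$. Projecting to $G$-invariants, we could write
$fv=\sum a_kc_k$, with $a_k\in A$ and $c_k:C\to V$ equivariant. On $\h\times\h$,
each $c_k$ is $v_0$ times a polynomial odd in every $p_i$, so has degree at least
$r$. Each $a_k$ is a combination of determinants formed from $r$ distinct
monomials of odd degree. Hence $\deg f\geq\sum_{i\leq r}(o_i+1)$, where
$o_1\leq o_2\leq\cdots$ are the degrees of the odd monomials.

But there are $k(k+2)$ indices with $\deg q_i\leq 2k$, and only $k(k+1)$ with
$o_i+1\leq2k$. So $\deg q_i\leq o_i+1$ for all $i$, and the inequality is strict
for $i=3$. This is a contradiction.
\end{proof}

\subsection{The minors.}

From here on $\g=\gln$, and $\h$ consists of the diagonal matrices. Passing from
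$\lie{sl}_n$ to $\gln$ multiplies $C$, $D$, $D'$ and ${\rm Spec}\,R$ by a plane and
does not change $\delta$, so the results above still apply. The further input we
need is the following, proved in section \ref{sec:hodge}.

\begin{Proposition}\label{prop:gen}
For $\gln$, the ring $R$ is generated by $\CC[C]$ and $\CC[\h\times\h]$.
\end{Proposition}

\begin{proof}[Proof of theorem \ref{thm:eqns}.]
That the minors vanish on $D'$ is the trace argument of \cite{K,Hr}. Since
$s[X,Y]=[sX+tY,Y]$, we have $\Tr\big([X,Y](sX+tY)^m\big)=0$. So a nonzero diagonal
commutator gives a linear relation among the rows of the matrix of diagonals.

Proposition \ref{prop:gen} gives $R^\sgn=\CC[C]\cdot A$. So by theorem
\ref{thm:sign}, $\lie{a}$ is generated by $\delta A$. The space $A$ is spanned by
the determinants $\det(x_i^{a_j}y_i^{b_j})$. Apply the Cayley-Hamilton theorem to
$sx+ty$ and extract coefficients. This shows that every vector $(x_i^ay_i^b)_i$ is
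a combination of those with $a+b<n$, with coefficients in $\CC[C]^G$. So the
determinants with all $a_j+b_j<n$ suffice.

By (\ref{eq:det}), $\delta$ times such a determinant is, up to a nonzero constant,
the restriction to $C$ of the minor on the columns $M_{a_j,b_j}$. Hence the minors
generate $I(D')/I(D)$.

Let $\lie{m}$ be the ideal of the origin in $\g\oplus\g$. As $\delta$ has bidegree
$(0,0)$, we have $\lie{a}/\lie{m}\lie{a}\cong R^\sgn/\lie{m}R^\sgn$ as bigraded
spaces. The space $A$ maps onto the latter, with kernel
$(\lie{m}A)^G=\lie{m}^GA$. The traces $\Tr X^aY^b$ restrict to the polarized power
sums, which generate $\CC[\h\times\h]^W$. Therefore
$$ \lie{a}/\lie{m}\lie{a}\ \cong\ A\big/\CC[\h\times\h]^W_+\,A. $$
This is the sign component of the ring of diagonal coinvariants. By Haiman's
theorem \cite{H} its bigraded Hilbert series is the $q,t$-Catalan number, and its
dimension is $\frac1{n+1}\binom{2n}n$.

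Finally, for $n\geq3$ all the minors have degree at least $2$. So the $n^2-n$
linearly independent quadrics defining $D$ remain independent in
$I(D')/\lie{m}I(D')$, and the count follows.
\end{proof}

Here is the promised failure of the unmixed equations. For $n\geq4$, take $X,Y$
diagonal, with the points $(x_i,y_i)$ distinct and beginning
$$ (0,0),\quad(1,0),\quad(0,1),\quad(1,1). $$
The vector $(1,-1,-1,1,0,\ldots,0)$ is orthogonal to the diagonal of every power
of $X$ and of $Y$, so all of Tao's minors vanish. But $\g^{X,Y}=\h$, so $D$ is
smooth at this point of $C$ by (\ref{eq:smooth}). The point is therefore not on
$D'$.

\section{Generators of $R$, using Hodge theory}\label{sec:hodge}

Proposition \ref{prop:gen} says that the isospectral commuting variety of $\gln$
is already normal. At principal nilpotent pairs this follows from Haiman's work,
and for $\lie{sp}_6$ it is false; see the introduction of \cite{G}. We know of no
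published proof of the full statement, so we supply one. We translate it into a
statement about forms on the Springer resolution, and prove that one nilpotent
orbit at a time. (Filtering by orbits was suggested by Kato's work \cite{Kat} on
Kostka systems.)

\subsection{Reduction to the Springer resolution.}

Let $\BB$ be the flag variety, with its tautological bundles
$\lie{n}\subset\bb\subset\g\times\BB$. Write $\Nt$ and $\gt$ for the total spaces of
$\lie{n}$ and $\bb$, write $\pi$ for their projections to $\g$, and let
$\NN=\pi(\Nt)$ be the nilpotent cone.

The total space of $\bb\oplus\bb$ maps to $\g\times\g\times\h\times\h$, with
coordinates $(X,Y,x,y)$. On it, $[X,Y]$ is a section of $\lie{n}$. Let
${\mathcal K}$ be the Koszul complex of this section, placed in degrees $\leq0$. We
use Ginzburg's theorem on this ``DG resolution'' (\cite{G}; see also
\cite[\S2]{BG}): {\em the complex $R\Gamma({\mathcal K})$ has cohomology only in
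degree $0$, where it is $R$, as a $G$-equivariant
$\CC[\g\times\g\times\h\times\h]$-module.}

\begin{Lemma}\label{lem:koszul}
We have $H^q(\Nt,\Omega^p)=0$ for $q>p$. As $G$-equivariant $\CC[\g]$-modules,
$$ R/(x,Y)R\ \cong\ \bigoplus_p H^p(\Nt,\Omega^p). $$
\end{Lemma}

\begin{proof}
We compute $R\otimes^L_{\CC[x,Y]}\CC$ from ${\mathcal K}$. The equations $x=0$ cut
out $\lie{n}\oplus\bb$ transversally. Imposing $Y=0$ as well leaves the Koszul
complex, on $\lie{n}\oplus\bb$, of the section $(Y,[X,Y])$ of $\g\oplus\lie{n}$.
This section is linear in $Y$. It is given by the first map in the exact sequence
of bundles on $\Nt$
$$ 0\to\bb\to\g\oplus\lie{n}\to T_{\Nt}\to0 $$
that comes from writing $\Nt$ as an associated bundle. Push forward to $\Nt$. The
part of degree $p$ in $Y$ is
$$ \Lambda^p(\g\oplus\lie{n})^*\to\Lambda^{p-1}(\g\oplus\lie{n})^*\otimes\bb^*
   \to\cdots\to{\rm Sym}^p\,\bb^*, $$
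which is quasi-isomorphic to $\Omega^p_{\Nt}[p]$. Hence
$$ R\otimes^L_{\CC[x,Y]}\CC\ \cong\ \bigoplus_pR\Gamma(\Nt,\Omega^p)[p]. $$
Now take cohomology in degrees $\geq0$.
\end{proof}

\begin{Proposition}\label{prop:onto}
The restriction $H^p(\g\times\BB,\Omega^p)\to H^p(\Nt,\Omega^p)$ is onto for
every $p$.
\end{Proposition}

\begin{proof}[Proof of proposition \ref{prop:gen}, given proposition
\ref{prop:onto}.]
The source of this map is $\CC[\g]\otimes H^{2p}(\BB,\CC)$, and $G$ acts trivially
on the second factor. So by lemma \ref{lem:koszul}, $G$ acts trivially on
$R/(X,Y,x)R$. Then $R^G=\CC[\h\times\h]$ maps onto this quotient, and the graded
Nakayama lemma finishes the proof.
\end{proof}

Taking $W$-invariants gives $R^W=\CC[C]$, and $R$ is Cohen-Macaulay by \cite{G}.
So for $\gln$ our uses of \cite{SY} could be avoided.

\subsection{Logarithmic forms on Bott-Samelson varieties.}

A {\dfn periodic flag} is a chain $L=(L_a)_{a\in\ZZ}$ of $\CC[[t]]$-lattices in
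$\CC((t))^n$, with $L_{a-1}\subset L_a$ of colength $1$ and $tL_a=L_{a-n}$. Fix one,
$L^0$. Its stabilizer is an Iwahori group. The orbits of this group on the flags
$L$ with $L_0$ of the same index as $L^0_0$ are the {\dfn Schubert cells}.

Given a word $a_1,\ldots,a_\ell$ in $\ZZ/n$, let $Z$ be the {\dfn Bott-Samelson
variety} of sequences $(L^1,\ldots,L^\ell)$ such that $L^{i-1}_b=L^i_b$ whenever
$b\not\equiv a_i$. It is a tower of ${\mathbb P}^1$-bundles $Z_i\to Z_{i-1}$, with
sections $\partial_i=\{L^{i-1}=L^i\}$. Their preimages form a simple normal
crossing divisor $\partial$ in $Z$. Let $f$ be the map taking a sequence to
$L^\ell$. If the word is reduced, $f$ maps $Z$ onto the closure of a Schubert cell.
The preimage of the cell is $Z\setminus\partial$, and maps isomorphically to it.
Every cell arises in this way (see \cite{Ku}, chapter VII).

\begin{Proposition}\label{prop:BS}
For a reduced word, $R^qf_*\big(\Omega^p_Z(\log\partial)(-\partial)\big)=0$
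whenever $q>p$.
\end{Proposition}

Steenbrink's theorem (\cite{St}, theorem 2) gives this vanishing in the range
$p+q>\ell$. It applies to any proper birational map from a smooth $\ell$-fold which
is an isomorphism over the complement of a closed set whose preimage is the normal
crossing divisor $\partial$. Our task is to exchange $p$ with $\ell-p$. We do so by
relating the logarithmic tangent bundle to its dual. The idea comes from Koszul
self-duality \cite{BY} and the braid group kernels of \cite{BR}, though we use
neither.

\begin{proof}
{\em Step 1: a reduction.} Let ${\mathcal L}(L)$ be the product over
$a=1,\ldots,n$ of the lines $\det(L_a/t^m\CC[[t]]^n)$, for $m$ large. On $Z_i$, the
line bundles $\omega_{Z_i/Z_{i-1}}(\partial_i)$ and
${\mathcal L}(L^i)\otimes{\mathcal L}(L^{i-1})^{-1}$ both have degree $-1$ on the
fibers, and both are trivial on $\partial_i$. So they are isomorphic. Multiplying
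over $i$, we see that $\omega_Z(\partial)$ is a pullback under $f$.

Call a vector bundle $E$ on $Z$ {\dfn admissible} if
$R^qf_*(\omega_Z\otimes\Lambda^pE)=0$ for all $q>p$. By the projection formula, we
must show that $\Omega^1_Z(\log\partial)$ is admissible. Steenbrink's theorem says
that $T_Z(-\log\partial)$ is admissible, because
$$ \omega_Z\otimes\Lambda^pT_Z(-\log\partial)
   =\Omega_Z^{\ell-p}(\log\partial)(-\partial). $$

In an exact sequence of vector bundles $0\to f^*F\to E\to E'\to0$, the bundle $E$
is admissible if and only if $E'$ is. Indeed, the kernel of
$\Lambda^pE\to\Lambda^pE'$ is filtered by the bundles
$f^*\Lambda^kF\otimes\Lambda^{p-k}E'$ with $k\geq1$. One direction is then
immediate, and the other follows by induction on $p$. So it suffices to construct
a bundle $E$ with two subbundles $\bb_\ell$ and $\bb_0$, both pullbacks under $f$,
such that
$$ E/\bb_\ell\cong T_Z(-\log\partial),\qquad E/\bb_0\cong\Omega^1_Z(\log\partial). $$

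{\em Step 2: the bundle $E$.} For $\xi,\eta\in\gln((t))$, let $(\xi,\eta)$ be the
constant term of $\Tr\xi\eta$. For $0\leq i\leq\ell$, let $\bb_i$ be the vector
bundle on $Z$ with fiber
$$ \big\{\xi\in\gln((t)) : \xi L^i_a\subseteq L^i_a\hbox{ for all }a\big\}
   \big/\ t^m\gln[[t]]. $$
Here $m$ is so large that $t^m\gln[[t]]$ lies in all these stabilizers, is
orthogonal to them all, and acts by zero on each $L^i_{a+1}/L^i_{a-1}$. The bundle
$\bb_0$ is trivial and $\bb_\ell$ is a pullback under $f$. For $\xi\in\bb_i$, let
$h_i(\xi)\in\CC^{\ZZ/n}$ list the scalars by which $\xi$ acts on the lines
$L^i_a/L^i_{a-1}$. Then $(\xi,\eta)=h_i(\xi)\cdot h_i(\eta)$ for $\xi,\eta\in\bb_i$.

Fix $i\geq1$, and put $a=a_i$. The flags $L^{i-1}$ and $L^i$ determine lines
$\lambda$ and $\lambda'$ in the plane $Q=L^i_{a+1}/L^i_{a-1}$. The relative tangent
bundle of $Z_i\to Z_{i-1}$ is $T_i={\rm Hom}(\lambda',Q/\lambda')$, and the action
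on $Q$ gives a map $\bb_{i-1}\to T_i$. Off $\partial_i$ this map is onto. Near
$\partial_i$, choose a frame with $\lambda=\langle e_1\rangle$ and
$\lambda'=\langle e_1+ze_2\rangle$, so that $z$ is an equation for $\partial_i$. Then
$$ \begin{pmatrix}u&v\\0&w\end{pmatrix}(e_1+ze_2)\equiv z(w-u-vz)\,e_2
   \pmod{\lambda'}. $$
So the image of $\bb_{i-1}$ is exactly $T_i(-\partial_i)$.

Let $\lie{k}_i$ be the kernel. It is a subbundle of corank $1$ in $\bb_{i-1}$, and
also in $\bb_i$. Let $s_i$ exchange the coordinates $a$ and $a+1$. Then
\begin{equation}\label{eq:swap}
h_i(\kappa)=s_i\,h_{i-1}(\kappa)\qquad\hbox{for }\kappa\in\lie{k}_i.
\end{equation}
This holds off $\partial_i$ because $Q=\lambda\oplus\lambda'$ there, and so it holds
everywhere.

Define $E$ to be the quotient of $\bb_0\oplus\cdots\oplus\bb_\ell$ in which, for
each $i$, the copies of $\lie{k}_i$ in $\bb_{i-1}$ and $\bb_i$ are identified. It is
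a vector bundle with $\bb_0$ and $\bb_\ell$ as subbundles. The images of the sums
$\bigoplus_{j\geq i-1}\bb_j$ filter $E/\bb_\ell$, with quotients
$\bb_{i-1}/\lie{k}_i$. The images of the sums $\bigoplus_{j\leq i}\bb_j$ filter
$E/\bb_0$, with quotients $\bb_i/\lie{k}_i$. In both cases $1\leq i\leq\ell$.

{\em Step 3: the first quotient.} A local section $\xi$ of $\bb_i$ defines a vector
field on $Z$: keep $L^1,\ldots,L^i$ fixed, and move $L^{i+1},\ldots,L^\ell$ by $\xi$.
This field is tangent to every $\partial_j$. It is zero when $i=\ell$, and the two
copies of $\lie{k}_i$ give the same fields. So we obtain a map
$E/\bb_\ell\to T_Z(-\log\partial)$. The tower filters the target with quotients
$T_i(-\partial_i)$. Our map respects the filtrations, and induces the isomorphisms
$\bb_{i-1}/\lie{k}_i\cong T_i(-\partial_i)$ of step 2. So it is an isomorphism.

{\em Step 4: the second quotient.} For $\xi\in\bb_i$ and $\eta\in\bb_j$, put
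$$ \beta(\xi,\eta)=\begin{cases}
 (\xi,\eta)-\big(s_j\cdots s_{i+1}h_i(\xi)\big)\cdot h_j(\eta)&\hbox{if }i\leq j,\\
 0&\hbox{if }i\geq j.\end{cases} $$
The two formulas agree when $i=j$. By (\ref{eq:swap}), $\beta$ takes the same
values on the two copies of any $\lie{k}_i$, in either argument. It also kills
$\bb_\ell$ in the first argument and $\bb_0$ in the second. So it pairs $E/\bb_\ell$
with $E/\bb_0$.

This pairing is triangular with respect to the two filtrations. Its $i$th diagonal
entry is the induced pairing of $\bb_{i-1}/\lie{k}_i$ with $\bb_i/\lie{k}_i$, which
depends only on how $\xi$ and $\eta$ act on $Q$. At a point of $\partial_i$, let both
act as ${\rm diag}(1,0)$; then $\beta(\xi,\eta)=1$. At any other point, let them act
as nonzero nilpotents with kernels $\lambda$ and $\lambda'$; then
$\beta(\xi,\eta)={\rm Tr}_Q(\xi\eta)\neq0$. So the pairing is perfect, and
$E/\bb_0\cong\Omega^1_Z(\log\partial)$ by step 3.
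\end{proof}

\subsection{From cells to nilpotent orbits.}

We use Saito's derived categories of mixed Hodge modules, with their usual functors
(all derived), constant objects $\QQ$, and Tate twists \cite{Sa1,Sa2}. For such a
complex $\FF$, put
$$ \Phi_p(\FF)={\rm gr}^F_{-p}{\rm DR}(\FF)[2p]. $$
We need the following standard facts; see also \cite{Sa3} and the survey \cite{Sc}.
\begin{itemize}
\item $\Phi_p$ is an exact functor to the bounded derived category of coherent
  sheaves. It commutes with proper direct images and with restriction to open sets.
\item $\Phi_p(\FF(-1)[-2])=\Phi_{p-1}(\FF)$.
\item If $j$ is the inclusion of the complement of a simple normal crossing divisor
  $\partial$ in a smooth variety $Z$, then
  $\Phi_p(j_!\QQ)=\Omega^p_Z(\log\partial)(-\partial)[p]$.
\item For a closed embedding of smooth varieties, restriction of constant objects
  induces restriction of $p$-forms.
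\end{itemize}
Call $\FF$ {\dfn connective} if no $\Phi_p(\FF)$ has cohomology in positive degrees.
This property is preserved by extensions and by $\FF\mapsto\FF(-1)[-2]$.

\begin{Lemma}\label{lem:orbits}
If $j:O\to\NN$ is the inclusion of a nilpotent orbit, then $j_!\QQ_O$ is connective.
\end{Lemma}

\begin{proof}
Let ${\rm Gr}$ be the projective variety of lattices of colength $n$ in
$\CC[[t]]^n$. By Lusztig \cite[\S2]{L}, the map $X\mapsto(t-X)\CC[[t]]^n$ is an open
embedding $\NN\to{\rm Gr}$, and the orbits of $GL_n(\CC[[t]])$ meet $\NN$ in the
nilpotent orbits.

In the variety of periodic flags with $L_0\in{\rm Gr}$, the preimage of $\NN$ is an
open set isomorphic to $\NN\times\BB$. Choose the base flag with
$L^0_0=t\,\CC[[t]]^n$, so that the Iwahori group lies in $GL_n(\CC[[t]])$. Then
$O\times\BB$ is the intersection of $\NN\times\BB$ with a finite union of Schubert
cells.

By proposition \ref{prop:BS}, the extension by zero of $\QQ$ from any cell is
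connective. Hence so is $(j\times1)_!\QQ_{O\times\BB}$. Computing on the product of
$\BB$ with a log resolution of $(\overline O,\overline O\setminus O)$ gives
$$ \Phi_p\big((j\times1)_!\QQ_{O\times\BB}\big)
   =\bigoplus_k\Phi_{p-k}(j_!\QQ_O)\boxtimes\Omega_\BB^k[k]. $$
The summand $k=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:onto}.]
We regard all complexes as living on $\g$. Call a morphism {\dfn good} if it induces
a surjection on the degree $0$ cohomology of each $\Phi_p$. Good morphisms are
closed under composition, direct sums, retracts, and the twist $(-1)[-2]$. Let
$\rho:\g\times\BB\to\g$ be the projection. Since $\g$ is affine, it suffices to show
that both arrows in
\begin{equation}\label{eq:arrows}
\rho_*\QQ_{\g\times\BB}\to\rho_*\QQ_{\NN\times\BB}\to\pi_*\QQ_{\Nt}
\end{equation}
are good.

We first check that $\pi_*\QQ_{\gt}\to\pi_*\QQ_{\Nt}$ is good. The map $\gt\to\h$ is
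smooth with zero fiber $\Nt$, so
$$ R\Gamma(\gt,\Omega^p_{\gt/\h})\otimes^L_{\CC[\h]}\CC=R\Gamma(\Nt,\Omega^p). $$
The groups $H^q(\gt,\Omega^p_{\gt/\h})$ are graded $\CC[\h]$-modules, bounded below.
Apply Nakayama's lemma to the highest nonzero one, and use the vanishing in lemma
\ref{lem:koszul}. We find that they vanish for $q>p$, and that
$H^p(\gt,\Omega^p_{\gt/\h})$ maps onto $H^p(\Nt,\Omega^p)$. The kernel of
$\Omega^p_{\gt}\to\Omega^p_{\gt/\h}$ is filtered by sums of copies of
$\Omega^k_{\gt/\h}$ with $k<p$, so its $H^{p+1}$ vanishes. Hence
$H^p(\gt,\Omega^p)\to H^p(\Nt,\Omega^p)$ is onto, as claimed.

Let $i:\NN\to\g$ be the inclusion. By proper base change, we have shown that
$\FF\to i_*i^*\FF$ is good for $\FF=\pi_*\QQ_{\gt}$. By the decomposition theorem
$\QQ_\g$ is a direct summand of this $\FF$, so the same holds for $\FF=\QQ_\g$. It
then holds for $\rho_*\QQ_{\g\times\BB}$, which is a sum of objects
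$\QQ_\g(-k)[-2k]$. Thus the first arrow in (\ref{eq:arrows}) is good.

Complete the second arrow to a triangle
$$ \FF\to\rho_*\QQ_{\NN\times\BB}\to\pi_*\QQ_{\Nt}\to\FF[1]. $$
It is enough to show that $\FF$ is connective. On stalks at $e\in\NN$, the arrow is
the restriction from $H^*(\BB)$ to the cohomology of the Springer fiber of $e$. For
$\gln$ this is surjective (see \cite{DP}).

Both complexes have locally constant cohomology along each orbit $O$. So the
cohomology of $\FF|_O$ vanishes in odd degrees. In degree $2k$ it is a subobject of
the constant variation $H^{2k}(\BB)\otimes\QQ_O$, hence a sum of copies of
$\QQ_O(-k)$. There are finitely many orbits, so $\FF$ is an iterated extension of
objects $j_!\QQ_O(-k)[-2k]$. These are connective by lemma \ref{lem:orbits}.
\end{proof}

\section{Questions}\label{sec:questions}

Outside type $A$, theorem \ref{thm:sign} identifies the ideal of $D'$ as a module,
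but we do not have a list of generators. By (\ref{eq:det}), determinants can suffice
only if $R^\sgn=\CC[C]\cdot A$. We have shown that this equality holds in type $A$
and fails in type $B_r$ for $r\geq3$. We have not decided the other types.

\begin{Question}
For which simple $\g$ is $R^\sgn$ generated by the alternants? When it is not, which
representations of $G$ occur among its minimal generators?
\end{Question}

The results of \cite{Y,Ka} hold over any field, while section \ref{sec:hodge} needs
characteristic zero. For fixed $n$, theorem \ref{thm:eqns} spreads out to all but
finitely many characteristics. In small characteristic the $M_{a,b}$ would have to
be replaced, since on commuting pairs $M_{a,b}=\binom{a+b}{a}X^aY^b$.

\begin{Question}
For $\gln$, is the minimal number of generators of $I(D')/I(D)$ the Catalan number
over every field?
\end{Question}

\begin{thebibliography}{LSZ}

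\bibitem[BG]{BG} G. Bellamy and V. Ginzburg, Some combinatorial identities related
to commuting varieties and Hilbert schemes, Math. Ann. 355 (2013).

\bibitem[BR]{BR} R. Bezrukavnikov and S. Riche, Affine braid group actions on
derived categories of Springer resolutions, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[BY]{BY} R. Bezrukavnikov and Z. Yun, On Koszul duality for Kac-Moody
groups, Represent. Theory 17 (2013).

\bibitem[DP]{DP} C. De Concini and C. Procesi, Symmetric functions, conjugacy
classes and the flag variety, Invent. Math. 64 (1981).

\bibitem[G]{G} V. Ginzburg, Isospectral commuting variety, the Harish-Chandra
${\mathcal D}$-module, and principal nilpotent pairs, Duke Math. J. 161 (2012).
arXiv:1108.5367.

\bibitem[H]{H} M. Haiman, Vanishing theorems and character formulas for the Hilbert
scheme of points in the plane, Invent. Math. 149 (2002).

\bibitem[Hr]{Hr} F. Hreinsd\'ottir, Conjectures on the ring of commuting matrices,
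arXiv:math/0501465.

\bibitem[Ka]{Ka} Z. Kadyrsizova, Nearly commuting matrices, J. Algebra 497 (2018).

\bibitem[Kat]{Kat} S. Kato, A homological study of Green polynomials, Ann. Sci.
\'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[K]{K} A. Knutson, Some schemes related to the commuting variety,
J. Algebraic Geom. 14 (2005), 283--294. arXiv:math/0306275.

\bibitem[Ko]{Ko} B. Kostant, Lie group representations on polynomial rings,
Amer. J. Math. 85 (1963).

\bibitem[Ku]{Ku} S. Kumar, Kac-Moody groups, their flag varieties and
representation theory, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LL]{LL} M. Larsen and Z. Lu, Flatness of the commutator map over $SL_n$,
arXiv:1807.07300.

\bibitem[LSZ]{LSZ} C. Luo, X. Song and Y. Zeng, Commuting pairs in lattices of
reductive Lie algebras, arXiv:2611.17568.

\bibitem[L]{L} G. Lusztig, Green polynomials and singularities of unipotent
classes, Adv. Math. 42 (1981).

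\bibitem[PS]{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I,
Invent. Math. 26 (1974).

\bibitem[R]{R} R. W. Richardson, Commuting varieties of semisimple Lie algebras and
algebraic groups, Compositio Math. 38 (1979).

\bibitem[Sa1]{Sa1} M. Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988).

\bibitem[Sa2]{Sa2} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

\bibitem[Sa3]{Sa3} M. Saito, Mixed Hodge complexes on algebraic varieties,
Math. Ann. 316 (2000).

\bibitem[Sc]{Sc} J. Sch\"urmann, Characteristic classes of mixed Hodge modules, in
Topology of stratified spaces, MSRI Publ. 58, 2011.

\bibitem[SY]{SY} J. Sempliner and X. Yang, On the normality of the commuting
scheme, arXiv:2609.27360.

\bibitem[St]{St} J. H. M. Steenbrink, Vanishing theorems on singular spaces,
Ast\'erisque 130 (1985).

\bibitem[Y]{Y} H.-W. Young, Components of algebraic sets of commuting and nearly
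commuting matrices, Ph.D. thesis, University of Michigan.

\end{thebibliography}

\end{document}
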